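\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Comodernistic Lattices Need Not Be EL-Shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem that all comodernistic lattices are EL-shellable is false. We
construct a graded comodernistic lattice of height $4$ with no EL-labeling.
We then give a short proof of a corrected theorem: if the left-modular coatoms
can be chosen coherently, then there is an EL-labeling by integers. This
applies to order congruence lattices, to subgroup lattices of solvable groups,
and to all comodernistic lattices of height at most $3$.
\end{abstract}

\maketitle

\section{Introduction}

A finite lattice is comodernistic if each of its nontrivial intervals has a
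left-modular coatom. Schweig and Woodroofe \cite{SW} introduced this class,
proved that its members are CL-shellable, and asked whether they are always
EL-shellable. Positive answers were already known for lower semimodular
lattices \cite{B}, left-modular lattices \cite{Liu}, and subgroup lattices of
solvable groups \cite{W}. The main theorem of Li \cite[Theorem 1.2]{Li} asserts
a positive answer in general. (All references to \cite{Li} are to the arXiv
text.)

This paper does not give a simpler proof of that theorem at full strength,
because the theorem is false. Our main result is a counterexample.

\begin{theorem}\label{thm:counter}
There is a graded comodernistic lattice of height $4$ on which no edge
labeling has exactly one rising maximal chain in every interval. Neither this
lattice nor its dual is EL-shellable.
\end{theorem}

The closest earlier examples are the CL-shellable posets without EL-labelings
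that Li constructed in \cite{Li2}. Our obstruction is of the same kind:
different elements below an interval make incompatible demands on its rising
chain. We realize it inside a comodernistic lattice, by a counting argument in
a graph. Other posets in which rising chains cannot be made unique were found
by Ehrenborg and Readdy \cite{ER}.

One additional hypothesis repairs the statement. A \emph{coherent choice} on a
lattice assigns to each pair $x<y$ a coatom $c(x,y)$ of $[x,y]$, left-modular
in $[x,y]$, in such a way that
\begin{equation}\label{eq:C}
x\le x'\le c(x,y)\quad\Longrightarrow\quad c(x',y)=c(x,y).
\end{equation}
Without \eqref{eq:C}, this would be the definition of a comodernistic lattice.

\begin{theorem}\label{thm:coherent}
A finite lattice with a coherent choice has an EL-labeling by integers.
\end{theorem}

The labeling adapts the CL-labeling of \cite{SW}, and the plan of attaching one
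chain to each element, independently of roots, comes from \cite{Li}. Our proof
checks a single formula directly. It needs neither recursive atom orderings nor
a conversion from CL-labelings.

Section 2 gives the definitions, and Sections 3 and 4 prove the two theorems.
In Section 5 we find coherent choices on order congruence lattices and several
other families. It follows that the height in Theorem~\ref{thm:counter} is the
least possible.

\section{Preliminaries}

All lattices and groups are finite, and $x\lessdot y$ means that $y$ covers
$x$. The \emph{height} of a lattice is the length of its longest chain, and
$h(x)$ denotes the height of $[\hat0,x]$.

An \emph{edge labeling} assigns to each cover relation an element of some
poset. A saturated chain is \emph{rising} if each of its labels is less than
the next. An edge labeling is an \emph{EL-labeling} if every interval has
exactly one rising maximal chain, and this chain lexicographically precedes the
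other maximal chains of the interval \cite{B,BW}. A lattice with an EL-labeling
is \emph{EL-shellable}. Some authors require the labels of a rising chain to
increase strictly, and others, including \cite{Li}, only weakly. Both of our
theorems hold under either convention. Theorem~\ref{thm:counter} allows any
label poset and makes no use of the lexicographic condition.

An element $m$ of a lattice is \emph{left-modular} if
$(x\vee m)\wedge y=x\vee(m\wedge y)$ whenever $x\le y$. A lattice is
\emph{comodernistic} if every interval $[x,y]$ with $x<y$ has a coatom that is
left-modular in $[x,y]$. The following criterion is \cite[Lemma 2.12]{SW}; we
include its proof.

\begin{lemma}\label{lem:criterion}
A coatom $m$ of a lattice is left-modular if and only if $z\wedge m\lessdot z$
for every $z\not\le m$.
\end{lemma}

\begin{proof}
Let $x\le y$. If $x\le m$, both sides of the defining identity equal
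$m\wedge y$. If $x\not\le m$, then $x\vee m=\hat1$ and the identity reads
$y=x\vee(m\wedge y)$, which holds when $m\wedge y\lessdot y$. Conversely, if
$m\wedge z<x<z$, then $x\not\le m$ and the identity fails for $x<z$.
\end{proof}

In particular, every coatom of a lattice of height at most $2$ is left-modular.

\section{Proof of Theorem 1.1}

Let $(V,E)$ be the Petersen graph. It is $3$-regular, has $10$ vertices and
$15$ edges, and has no cycle of length $3$ or $4$. Take two new points $p,q$
and put $X=V\cup\{p,q\}$. We use three kinds of subsets of $X$.
\begin{itemize}
\item A \emph{triple} is a set $\{p,q,v\}$ with $v\in V$, or a set $\{p,u,v\}$
with $uv\in E$.
\item A \emph{face} is a subset of a triple.
\item A \emph{star} is a set $N[v]$ consisting of a vertex $v\in V$ and its
three neighbors.
\end{itemize}
Let $L$ consist of the faces, the stars, and $X$, ordered by \emph{reverse}
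inclusion. Thus $\hat0=X$ and $\hat1=\emptyset$.

\subsection*{$L$ is a graded lattice of height $4$}
Since there are no cycles of length $3$ or $4$, two distinct stars intersect in
an edge or in at most one vertex. A face intersects any set in a face. Hence
$L$ is closed under intersection and is a lattice, in which $S\wedge T$ is the
smallest member containing $S\cup T$.

Since there are no triangles, the members of $L$ properly contained in $N[v]$
are $\emptyset$, the one-element subsets of $N[v]$, and the edges at $v$. The
atoms of $L$ are the triples and the stars. It follows that $L$ is graded: $X$
has rank $0$, a star has rank $1$, and a face $S$ has rank $4-|S|$.

\subsection*{$L$ is comodernistic}
Only intervals $[T,S]$ of height at least $3$ need to be checked. They are
listed below, each with a point $a\in T\setminus S$.
\[
\begin{array}{l|l}
\text{interval }[T,S] & \text{point }a\\ \hline
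{[X,S]}\text{ with }|S|\le1,\ S\ne\{p\} & p\\
{[X,\{p\}]} & q\\
{[T,\emptyset]}\text{ with $T$ a triple} & \text{any point of }T\\
{[N[v],\emptyset]} & v
\end{array}
\]
In each case $m=S\cup\{a\}$ is a coatom of the interval. Let $Z\in[T,S]$ with
$Z\not\le m$, which means $a\notin Z$. In the first row, either $Z\cup\{p\}$ is
a face or $Z$ is a star. In the second row, either $Z\cup\{q\}$ is a face or
$Z$ is a triple. In the last two rows, $Z\cup\{a\}$ is always a face.

If $Z\cup\{a\}$ is a face, then $Z\wedge m=Z\cup\{a\}\lessdot Z$. Otherwise $Z$
is an atom of $L$, and $Z\wedge m=\hat0\lessdot Z$. By
Lemma~\ref{lem:criterion}, $m$ is left-modular in $[T,S]$.

\subsection*{$L$ has no EL-labeling}
Suppose that an edge labeling of $L$ has exactly one rising maximal chain in
every interval. For $uv\in E$, the interval $[\{u,v\},\emptyset]$ has two
maximal chains, one through $\{u\}$ and one through $\{v\}$. Direct the edge
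$uv$ toward the vertex used by the rising one.

There are more edges than vertices, so some vertex $v$ has two outgoing edges,
say $v\to u$ and $v\to u'$. Consider the chain
\[
N[v]\lessdot\{u,v\}\lessdot\{u\}\lessdot\emptyset .
\]
Its first two steps form the only maximal chain of $[N[v],\{u\}]$, so they are
rising. Its last two steps are rising because $v\to u$. Hence the whole chain
is rising. The same is true with $u'$ in place of $u$, so $[N[v],\emptyset]$
has two rising maximal chains. This is a contradiction.

Finally, a labeling of the dual of $L$ with unique rising chains would give one
of $L$, by reversing the order on the labels. \qed

\begin{remark}
The example locates the gap in \cite[Section 4]{Li}. There a chain
$\mathbf m_y$ of successive left-modular coatoms in $[y,\hat1]$ is built from
$\mathbf m_z$ for \emph{one} chosen $z\lessdot y$. The verification that
follows needs $\mathbf m_y$ to contain $\mathbf m_x\cap[y,\hat1]$ for
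\emph{every} $x\lessdot y$; this is used to deduce $b_j<w$ from $j<k$.

In $L$, the only left-modular coatom of $[N[v],\hat1]$ is $\{v\}$, because
distinct neighbors $u,u'$ of $v$ have $\{u\}\wedge\{u'\}=N[v]$, which is not
covered by $\{u'\}$. An edge $y=\{u,v\}$ covers both $N[u]$ and $N[v]$. So
$\mathbf m_y$ would have to contain both of the incomparable elements $\{u\}$
and $\{v\}$.
\end{remark}

\section{Proof of Theorem 1.2}

Let $c$ be a coherent choice on a lattice $L$. For $x\in L$, let $M(x)$ be the
chain
\[
\hat1\gtrdot c(x,\hat1)\gtrdot c(x,c(x,\hat1))\gtrdot\cdots\gtrdot x .
\]
For $y\ge x$, let $w(x,y)$ be the least element of $M(x)$ that is $\ge y$. Fix
an integer $n>h(\hat1)$, and label each cover $x\lessdot y$ by
\[
\lambda(x,y)=n\,h(w(x,y))-h(y).
\]

By \eqref{eq:C}, the chains $M(x)$ and $M(y)$ agree from $\hat1$ down to
$w(x,y)$. Hence for $x<y<z$,
\begin{equation}\label{eq:two}
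\begin{aligned}
z\le w(x,y)&\ \Longrightarrow\ w(y,z)\le w(x,y),\\
z\not\le w(x,y)&\ \Longrightarrow\ w(y,z)=w(x,z)>w(x,y).
\end{aligned}
\end{equation}
If $x\lessdot y\lessdot z$, then $\lambda(x,y)>\lambda(y,z)$ in the first case
and $\lambda(x,y)<\lambda(y,z)$ in the second. Consecutive labels are never
equal, so the weak and strict conventions agree.

Fix an interval $[x,t]$ with $x<t$, and write $f(z)=w(x,z)$. We claim that a
chain $x=x_0\lessdot\dots\lessdot x_k=t$ is rising if and only if
$f(x_0)<\dots<f(x_k)$. The inequality $f(x_0)<f(x_1)$ always holds. Suppose
that $w(x_{i-1},x_i)=f(x_i)$, as is true for $i=1$. Then the labels rise at
$x_i$ exactly when $x_{i+1}\not\le f(x_i)$, that is, when $f(x_i)<f(x_{i+1})$.
When this happens, \eqref{eq:two} applied to $x<x_i<x_{i+1}$ gives
$w(x_i,x_{i+1})=f(x_{i+1})$. The claim follows by induction.

For $z>x$, put $z^-=z\wedge c(x,f(z))$. The element $c(x,f(z))$ is next below
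$f(z)$ in $M(x)$, so it is not above $z$. It is left-modular in $[x,f(z)]$, so
$z^-\lessdot z$ by Lemma~\ref{lem:criterion}. Moreover, for $u\in[x,z]$,
\begin{equation}\label{eq:down}
f(u)<f(z)\iff u\le z^- .
\end{equation}
Thus $z^-$ is the only coatom of $[x,z]$ at which $f$ is smaller than $f(z)$.
By the claim, $[x,t]$ has exactly one rising maximal chain
$x_0\lessdot\dots\lessdot x_k$, obtained from $x_k=t$ by setting
$x_{i-1}=x_i^-$.

Let $a$ be an atom of $[x,t]$. If $f(a)\le f(x_1)$, then applying
\eqref{eq:down} to $z=x_k,\dots,x_2$ in turn gives $a\le x_1$, so $a=x_1$.
Every atom $a\ne x_1$ therefore has $f(a)>f(x_1)$, and so
$\lambda(x,a)>\lambda(x,x_1)$. Any other maximal chain of $[x,t]$ first leaves
the rising chain at some $x_i$. The same argument in $[x_i,t]$ shows that it
does so along an edge with a larger label. Hence the rising chain is
lexicographically first. \qed

\section{Order Congruence Lattices and Other Examples}

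The \emph{order congruence lattice} $\mathcal O(P)$ of a finite poset $P$
consists of the partitions of $P$ into the level sets of an order-preserving
map $P\to\mathbb Z$, ordered by refinement. It is comodernistic by \cite{SW}.

A separate argument for its EL-shellability appears in
\cite[Proposition 5.1]{Li}. There the blocks are indexed by their first
elements in a linear extension, and merging blocks $i<j$ receives the label
$j$. This labeling can fail. Let $P=\{1,2,3,4\}$ be ordered by $2<3<4$ only,
and use the linear extension $1,2,3,4$. Both maximal chains from $14|2|3$ to
$\hat1$ then have labels $(3,2)$. The conclusion is nevertheless true.

\begin{proposition}
$\mathcal O(P)$ has a coherent choice, and so is EL-shellable.
\end{proposition}

\begin{proof}
Let $y\in\mathcal O(P)$, and let $U$ be a nonempty proper up-set of a block $B$
of $y$. Let $y_U$ be obtained by splitting $B$ into $U$ and $B\setminus U$. If
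the map $g$ defines $y$, then $2g+1_U$ is order-preserving and defines $y_U$.
So $y_U\in\mathcal O(P)$ and $y_U\lessdot y$.

For $x<y$, call such a set $U$ \emph{admissible} if it is a union of blocks of
$x$. Fix a linear order on the subsets of $P$ in which smaller sets come first,
and put $c(x,y)=y_U$ for the first admissible $U$.

Admissible sets exist: in a block of $y$ that is not a block of $x$, take the
elements where a map defining $x$ is largest. The same argument applied inside
$U$ shows that the first admissible set $U$ is a single block of $x$. If
$x\le x'\le y_U$, then the sets admissible for $x'$ are admissible for $x$, and
they include $U$. This proves \eqref{eq:C}.

Finally, let $z\in[x,y]$ with $z\not\le y_U$. Then $U$ is a proper up-set of a
block of $z$, and $z_U$ is the common refinement of $z$ and $y_U$. So
$z\wedge y_U=z_U\lessdot z$, and Lemma~\ref{lem:criterion} applies.
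\end{proof}

The EL-shellability in parts (2)--(4) below is known from \cite{B}, \cite{Liu}
and \cite{W}, respectively. In part (5) it was deduced by Goh, Hamdan and Saks
\cite{GHS} from the theorem of \cite{Li}. We use their coatoms and show that
their conclusion stands.

\begin{proposition}
Each of the following has a coherent choice, and so is EL-shellable:
\begin{enumerate}
\item a comodernistic lattice of height at most $3$;
\item a lower semimodular lattice;
\item a lattice with a maximal chain of left-modular elements;
\item the subgroup lattice of a solvable group;
\item the lattice of arithmetic progressions in $\{1,\dots,n\}$, including
$\emptyset$, ordered by inclusion.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $c(\hat0,y)$ be any left-modular coatom of $[\hat0,y]$. For
$\hat0<x<y$, put $c(x,y)=c(\hat0,y)$ if $x\le c(\hat0,y)$, and otherwise take
any coatom of $[x,y]$. These intervals have height at most $2$, so their
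coatoms are left-modular. Condition \eqref{eq:C} holds for $x=\hat0$ by
construction. It holds for $x>\hat0$ because then $x'$ is either $x$ or
$c(x,y)$.

(2) By Lemma~\ref{lem:criterion}, every coatom of every interval is
left-modular in that interval. Fix a linear order on the elements of the
lattice, and let $c(x,y)$ be the first coatom of $[x,y]$.

(3) Let the chain be $m_0\lessdot\dots\lessdot m_r$. For $x<y$, take the
largest $i$ with $y\not\le x\vee m_i$, and put $c=c(x,y)=(x\vee m_i)\wedge y$.
If $x\le x'\le c$, then $x'\vee m_i=x\vee m_i$, and $x'$ gives the same index
$i$. This proves \eqref{eq:C}.

Now let $z\in[x,y]$ and $z\wedge c<u\le z$. We have $u\not\le x\vee m_i$ and
$u=(x\vee m_{i+1})\wedge u=x\vee(m_{i+1}\wedge u)$. Hence
$m_{i+1}\wedge u\not\le m_i$, and so $u\vee m_i\ge x\vee m_{i+1}\ge z$.
Therefore $z=(u\vee m_i)\wedge z=u\vee(m_i\wedge z)=u$. Thus
$z\wedge c\lessdot z$ whenever $z\not\le c$. Taking $z=y$ shows that $c$ is a
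coatom, and Lemma~\ref{lem:criterion} shows that it is left-modular.

(4) For each subgroup $K$, fix a chief series $1=N_0<\dots<N_r=K$. For $H<K$,
take the largest $i$ with $HN_i\ne K$, and put $c=c(H,K)=HN_i$. Condition
\eqref{eq:C} follows as in (3).

Let $Z\in[H,K]$ and $Z\cap c<U\le Z$, and put $A=UN_i\cap N_{i+1}$. This
subgroup is normalized by $U$, and also by $N_{i+1}$ because $N_{i+1}/N_i$ is
abelian. So it is normal in $UN_{i+1}=K$. Dedekind's identity gives $UN_i=HA$,
and $U\not\le c$, so $A\ne N_i$. Hence $A=N_{i+1}$ and $UN_i=K$. Then
$Z=U(Z\cap N_i)=U$, and we finish as in (3).

(5) If $\max y\notin x$, put $c(x,y)=y\setminus\{\max y\}$. If $\max y\in x$
but $\min y\notin x$, put $c(x,y)=y\setminus\{\min y\}$. In these two cases the
meet with $c(x,y)$ deletes at most one endpoint from a progression in $[x,y]$,
so Lemma~\ref{lem:criterion} applies. If $x$ contains both endpoints of $y$,
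then the members of $[x,y]$ are determined by their step sizes, and $[x,y]$ is
dual to a lattice of divisors. It is therefore distributive, and we choose
$c(x,y)$ as in (2). Replacing $x$ by any $x'$ with $x\le x'\le c(x,y)$ changes
neither the case nor the choice, which proves \eqref{eq:C}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B} A. Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered
sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{BW} A. Bj\"orner and M. Wachs, \emph{Shellable nonpure complexes and
posets. I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{ER} R. Ehrenborg and M. Readdy, \emph{On the non-existence of an
R-labeling}, arXiv:1009.4510.

\bibitem{GHS} M. K. Goh, J. Hamdan and J. Saks, \emph{The lattice of arithmetic
progressions}, arXiv:2106.05949.

\bibitem{Li} T. Li, \emph{EL-shelling on comodernistic lattices},
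arXiv:1907.06824.

\bibitem{Li2} T. Li, \emph{CL-shellable posets with no EL-shellings},
arXiv:1907.06833.

\bibitem{Liu} S.-C. Liu, \emph{Left-modular elements and edge labelings},
Ph.D. thesis, Michigan State University, 1999.

\bibitem{SW} J. Schweig and R. Woodroofe, \emph{A broad class of shellable
lattices}, Adv. Math. \textbf{313} (2017), 537--563; arXiv:1604.03115.

\bibitem{W} R. Woodroofe, \emph{An EL-labeling of the subgroup lattice},
Proc. Amer. Math. Soc. \textbf{136} (2008), 3795--3801; arXiv:0708.3539.

\end{thebibliography}

\end{document}
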